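# The Landesman–Lazer theorem for periodic parabolic equations on $\mathbb R^N$: sharp spectral conditions and resonance with the essential spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-periodic solutions of $u_t=\Delta u+Vu\pm f(t,x,u)$ on $\mathbb R^N$. For a three-parameter class of Carathéodory nonlinearities of linear growth, we find the necessary and sufficient condition on the spectrum of $-\Delta-V$ under which the Landesman–Lazer condition implies existence. Zero may belong to the essential spectrum, and only integrable null functions have to be tested. The theorem of Ćwiszewski and Łukasiak is a special case. We also weaken the Landesman–Lazer condition so that oscillating terms of arbitrary amplitude are allowed.

## 1. Introduction

### 1.1. Setting

Let $N\ge1$ and $T>0$. Give $\mathbb T=\mathbb R/T\mathbb Z$ the normalized measure $dt/T$. Put $Q=\mathbb T\times\mathbb R^N$ and $Q_R=\mathbb T\times\{|x|<R\}$, and let $\chi_R$ be the indicator of $\{|x|<R\}$. The norm and scalar product of the real space $L^2(Q)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Gradients are taken in $x$.

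Throughout, $V\in L^1_{loc}(\mathbb R^N)$, and for some $\alpha<1$ and $C>0$,
$$\int V_+v^2\le\alpha\int|\nabla v|^2+C\int v^2\qquad(v\in H^1(\mathbb R^N)).\tag{V}$$
This includes all Kato class potentials and subcritical Hardy potentials. Let $A=-\Delta-V$ be the self-adjoint operator of the closed form $\int(|\nabla v|^2-Vv^2)$ on $\{v\in H^1:V_-v^2\in L^1\}$.

Fix a sign $\varepsilon\in\{1,-1\}$, put $B=\varepsilon A$, and consider
$$u_t=\Delta u+Vu+\varepsilon f(t,x,u).\tag{P}$$
A *periodic solution* is a solution in
$$D=H^1(\mathbb T;L^2(\mathbb R^N))\cap L^2(\mathbb T;D(A)).$$

Let $a\le\gamma\le b$ with $\gamma>0$; the number $a$ may have either sign. We write $f\in\mathcal F(a,\gamma,b)$ if $f:Q\times\mathbb R\to\mathbb R$ is measurable in $(t,x)$ and continuous in $s$, and there are $K>0$ and $0\le m\in L^2(Q)$ such that
$$a\min(|s|,K)-m\ \le\ f(t,x,s)\operatorname{sgn}s\ \le\ b\min(|s|,K)+\gamma(|s|-K)_++m.\tag{F}$$
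By continuity, $|f(\cdot,\cdot,0)|\le m$. The number $\gamma$ bounds the slope of $f$ as $|s|\to\infty$. The numbers $a,b$ restrict $f$ only near spatial infinity, because $m$ absorbs bounded terms on sets of finite measure.

Put $\mathcal N_1=\ker A\cap L^1(\mathbb R^N)$, and for $\phi\in\mathcal N_1$ define
$$J_f(\phi)=\int_Q\liminf_{r\to+\infty}\big[f(t,x,r\phi(x))\,\phi(x)\big]\in(-\infty,+\infty].$$
The integral is defined because the integrand is at least $-(m+|a|K)|\phi|$. The Landesman–Lazer condition is
$$J_f(\phi)>0\quad\text{for all }\phi\in\mathcal N_1\setminus\{0\}.\tag{LL}$$
The two signs $\varepsilon$ give the two classical conditions.

### 1.2. Previous results

The theory on bounded domains goes back to Landesman and Lazer [9]. Brezis and Nirenberg [1] treated linear growth and parabolic problems, for linear parts with closed range and compact partial inverse. See also [7].

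For the resonant periodic problem on $\mathbb R^N$, the best result I know is that of Ćwiszewski and Łukasiak [4]. They prove that (LL) implies existence under the following hypotheses:

* $V=V_0-V_\infty$, where $V_0\in L^p$, $N\le p<\infty$, and $V_\infty\in L^\infty$ has a positive lower bound. In particular $\inf\sigma_{ess}(A)>0$.
* $f$ is bounded, continuous, Hölder in $t$, and Lipschitz in $s$ with a constant $\ell(x)\in L^p$. Also $|f(t,x,0)|\le m_0(x)$ with $m_0\in L^2$.

More is known for stationary equations.

* Ćwiszewski and Kokocki treat Kato–Rellich potentials [2] and Kato class potentials [3]. In the resonant case of [3], $f$ is bounded and Lipschitz, with Lipschitz constant at spatial infinity smaller than $\inf\sigma_{ess}(A)>0$. They obtain nonzero solutions and connecting orbits when $f(x,0)=0$, which we do not study here.
* Schechter [11] treats isolated eigenvalues of finite multiplicity in spectral gaps.
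* Zieliński [12] allows $0\in\sigma_{ess}$ at the edge of a gap. His nonlinear operator $\mathsf N$ is of monotone type and satisfies $\limsup\langle\mathsf N(u_k),u_k\rangle/\|u_k\|>0$ whenever $\|u_k\|\to\infty$. This excludes every superposition operator with bounded $f$: take $u_k=k^2\mathbf 1_{E_k}$ with $|E_k|=k^{-2}$.
* Li [10] studies resonance with the essential spectrum by variational methods. The periodic problem (P) is not variational.

### 1.3. New results

**Theorem 1.** *Assume (V), and let $a\le\gamma\le b$ with $\gamma>0$. The following are equivalent.*

1. *For every $f\in\mathcal F(a,\gamma,b)$ satisfying (LL), equation (P) has a periodic solution.*
2. *The operator $B=\varepsilon A$ satisfies*
$$\sigma(B)\cap(0,\gamma]=\emptyset\qquad\text{and}\qquad\sigma_{ess}(B)\cap[a,b]=\emptyset.\tag{S}$$

The implication $2\Rightarrow1$ contains the theorem of [4], as shown in Section 6. It removes boundedness, Lipschitz continuity and time regularity of $f$, and it applies in any spectral gap.

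Its main new feature is that, for $a>0$, **zero may lie in the essential spectrum**. The range of $A$ need not be closed, and nothing is assumed about $\dim\ker A$. Threshold resonances and non-integrable null functions impose no condition. The implication $1\Rightarrow2$ shows that (S) cannot be weakened for any potential.

For a model equation we obtain the exact set of admissible forcing terms.

**Corollary 2.** *Assume (V), and suppose that $\sigma(A)\cap[-1,0)$ consists of at most finitely many eigenvalues of finite multiplicity. Let $h\in L^2(Q)$. Then*
$$u_t=\Delta u+Vu-\arctan u+h(t,x)$$
*has a periodic solution if and only if $\big|\int_Qh\phi\big|<\frac\pi2\int_{\mathbb R^N}|\phi|$ for all $\phi\in\mathcal N_1\setminus\{0\}$.*

For example, take $N=3$ and $V=63(1+|x|^2)^{-2}$. Then $\sigma_{ess}(A)=[0,\infty)$, and there are finitely many negative eigenvalues by the Cwikel–Lieb–Rozenblum bound. The function $x_1x_2x_3(1+|x|^2)^{-7/2}$ belongs to $\mathcal N_1$.

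We also weaken (LL), by moving the lower limit outside the integral for a part of $f$. Let $Z_\phi=\{x:\phi(x)\neq0,\ \nabla\phi(x)=0\}$.

**(LL\*)** For each $\phi\in\mathcal N_1\setminus\{0\}$ there is a finite sum $g(t,x,s)=\sum_jc_j(t,x)g_j(s)$, with $g_j$ bounded and continuous and $c_j\in L^2(Q)$ vanishing a.e. on $\mathbb T\times Z_\phi$, such that
$$J_{f-g}(\phi)+\liminf_{r\to+\infty}\int_Qg(t,x,r\phi)\,\phi>0.$$

Taking $g=0$ shows that (LL) implies (LL\*).

**Theorem 3.** *Assume (V) and (S), and let $f\in\mathcal F(a,\gamma,b)$ satisfy (LL\*). Then the set of periodic solutions of (P) is nonempty and bounded in $D$. The existence statement becomes false if the $c_j$ are not required to vanish on $\mathbb T\times Z_\phi$.*

Suppose, for instance, that $V$ is bounded and nonzero a.e. Then $\phi\in H^2$, and $V\phi=-\Delta\phi=0$ a.e. on $\{\nabla\phi=0\}$. Hence $Z_\phi$ is a null set. In this case existence persists when we add to an $f$ satisfying (LL) finitely many terms $c(t,x)\psi(s)$ of any size, where $c\in L^2(Q)$, $\psi$ is bounded and continuous, and

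* either $\int_{\mathbb T}c(t,x)\,dt=0$ for a.e. $x$,
* or $\int_0^s\psi=o(|s|)$ as $|s|\to\infty$ (see Lemma 8).

Oscillating terms in variational problems on bounded domains were treated in [6].

**Method and credit.** Comparing $\langle Lu,u\rangle$ with $\|Lu\|^2$, where $L$ is the linear part, and then applying Fatou's lemma is the method of Brezis and Nirenberg [1]. We use a version of their inequality with two constants, one for bounded values of $u$ and one for large values. Their closed-range and compactness assumptions are replaced by Proposition 7, which shows that a large solution keeps a fixed fraction of its norm in a fixed ball.

Lemma 5 uses Agmon and Combes–Thomas weights, and Lemma 6 is a Nash-type inequality. Lemma 8 is a variant of Davydov's theorem on convergence in variation of image measures (see [5]). Related arguments for resonance problems appear in [8].

## 2. Linear estimates

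Put $L=\varepsilon\partial_t+B$, so that (P) reads $Lu=f(u)$. We often omit the arguments $(t,x)$. Fourier expansion in $t$ gives, for $u\in D$ and $\lambda\in\mathbb R$,
$$\|(L-\lambda)u\|^2=\|u_t\|^2+\|(B-\lambda)u\|^2,\qquad\langle Lu,u\rangle=\langle Bu,u\rangle.\tag{1}$$
Thus $D$ is a Hilbert space with norm $(\|u\|^2+\|Lu\|^2)^{1/2}$, and $\ker L=\ker A$. Solving mode by mode shows that $L-\lambda:D\to L^2(Q)$ is an isomorphism for real $\lambda\notin\sigma(B)$.

By (V) and (1),
$$\|\nabla u\|^2\le C\big(\|u\|^2+\|u\|\,\|Lu\|\big).\tag{2}$$
If $w=w(x)$ is smooth and $w,\nabla w,\Delta w$ are bounded, the form definition of $A$ gives $wD\subset D$ and
$$L(wu)=wLu-\varepsilon(2\nabla w\cdot\nabla u+u\Delta w).\tag{3}$$

**Lemma 4.** *If $u_k\rightharpoonup u$ in $D$, then $u_k\to u$ and $\nabla u_k\to\nabla u$ in $L^2(Q_R)$ for every $R$. Moreover $cu_k\to cu$ in $L^1(Q)$ for every $c\in L^2(Q)$.*

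*Proof.* By (1) and (2), $D$ embeds in $H^1(Q)$, so Rellich's theorem gives the first claim. For $\eta\in C_c^\infty(\mathbb R^N)$, the sequence $\eta(u_k-u)$ is bounded in $D$ by (3) and tends to $0$ in $L^2(Q)$. Hence (2) gives the second claim. The third follows from the first, since $\|(1-\chi_R)c\|\to0$ as $R\to\infty$. ∎

Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Lemma 5.** *Let $I$ be a compact interval disjoint from $\sigma_{ess}(B)$. There are $\kappa,R_0,C>0$ such that the weights $w_r=(e^{-\kappa\langle x\rangle}+1/r)^{-1}$ satisfy*
$$\|w_ru\|\le C\big(\|w_r(L-\mu)u\|+\|\chi_{R_0}u\|\big)\tag{4}$$
*for all $r\ge1$, all $u\in D$ and all measurable $\mu:Q\to I$. In particular, eigenfunctions of $B$ with eigenvalue in $I$ belong to $L^1(\mathbb R^N)$.*

*Proof.* Write $I=[c-d,c+d]$. Choose $d'>d$ so that the spectral projection $P$ of $B$ on $[c-d',c+d']$ has finite rank. For $z\in D$, (1) gives
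$$\|(L-\mu)z\|+d\|z\|\ge\|(L-c)z\|\ge\|(B-c)z\|\ge d'\big(\|z\|-\|Pz\|\big).$$
Since $P$ has finite rank on $L^2(\mathbb R^N)$, the operator norm of $P(1-\chi_R)$ tends to $0$. Taking $R_0$ large and using (2), we obtain
$$\|z\|+\|\nabla z\|\le C\big(\|(L-\mu)z\|+\|\chi_{R_0}z\|\big).\tag{5}$$

For $\kappa\le1$ we have $|\nabla w_r|+|\Delta w_r|\le C_N\kappa w_r$, uniformly in $r$. Put $z=w_ru$. By (3),
$$\|(L-\mu)z\|\le\|w_r(L-\mu)u\|+C\kappa\big(\|z\|+\|\nabla z\|\big).$$
For small $\kappa$ the last term is absorbed in (5). Since $w_r\le e^{\kappa\langle x\rangle}$, this proves (4).

If $B\psi=\lambda\psi$ with $\lambda\in I$, take $u=\psi$ and $\mu=\lambda$, and let $r\to\infty$. This gives $e^{\kappa\langle x\rangle}\psi\in L^2$, so $\psi\in L^1$. ∎

Put $\Lambda(s)=|s|\min(|s|,K)$. The next estimate needs no spectral assumption.

**Lemma 6.** *For all $u\in D$,*
$$\|u\|\le C\Big(1+\|Lu\|+\int_Q\Lambda(u)\Big).$$

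*Proof.* Let $\bar u$ be the time average of $u$. By (1) and Wirtinger's inequality, $\|u-\bar u\|\le C\|Lu\|$ and $\|L\bar u\|\le\|Lu\|$. Hence (2) gives $\|\nabla\bar u\|\le C_0(\|\bar u\|+\|Lu\|)$.

Let $\eta$ be a bounded probability density on $\mathbb R^N$ supported in $\{|x|\le1/(2C_0)\}$. Then
$$\|\bar u-\eta*\bar u\|\le\frac{\|\nabla\bar u\|}{2C_0}\le\tfrac12\big(\|\bar u\|+\|Lu\|\big),$$
so $\|\bar u\|\le2\|\eta*\bar u\|+\|Lu\|$.

Split $u=u'+u''$ with $u'=u\mathbf 1_{\{|u|\le K\}}$. Then $\|u'\|^2+K\|u''\|_{L^1(Q)}=\int_Q\Lambda(u)$. Young's convolution inequality gives $\|\eta*\bar u\|\le\|u'\|+\|\eta\|_{L^2}\|u''\|_{L^1(Q)}$, and the lemma follows. ∎

## 3. Nonlinear estimates

In this section and the next we assume (S) and fix $f\in\mathcal F(a,\gamma,b)$. Call $u\in D$ *admissible* if
$$Lu=\theta f(u)+(1-\theta)\gamma u\quad\text{for some measurable }\theta:Q\to[0,1].\tag{6}$$
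All constants below are independent of $u$ and $\theta$.

The function $\gamma s$ satisfies (F), and (F) is preserved by convex combinations. So for admissible $u$ we can write
$$F:=Lu=\mu u+e,\qquad|e|\le m,$$
where $\mu$ is measurable and
$$a\min(|u|,K)\le\mu|u|\le b\min(|u|,K)+\gamma(|u|-K)_+.\tag{7}$$
We set $\mu=\gamma$ where $u=0$. Then $-a_-\le\mu\le b$, where $a_-=\max(-a,0)$.

The spectrum and essential spectrum are closed. We can therefore fix $b_1>b$ and $\gamma<\gamma_1<\gamma_2<\gamma_3\le b_1$ such that
$$\sigma(B)\cap(0,\gamma_3]=\emptyset,\qquad\sigma_{ess}(B)\cap[a,b_1]=\emptyset.$$
Fix $M\ge bK/(\gamma_1-\gamma)$. By (7), $\mu\le\gamma_1$ where $|u|>M$. Define
$$G=Fu-\frac{F^2}{\beta},\qquad\beta=\begin{cases}b_1&\text{where }|u|\le M,\\ \gamma_2&\text{where }|u|>M.\end{cases}$$

**Proposition 7.** *There are constants $C,R_0$ and a function $\rho$, with $\rho(R)\to0$ as $R\to\infty$, such that every admissible $u$ satisfies:*

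* (i) $\|Lu\|^2+\int_Q\Lambda(u)\le C(1+\|u\|)$;
* (ii) $\|u\|\le C(1+\|\chi_{R_0}u\|)$;
* (iii) $G\ge-(C+m)|u|-Cm^2$ a.e.;
* (iv) $\int_{Q_R}G\le C+\rho(R)\|u\|$ for all $R>0$.

*Proof.* **Step 1: an upper bound for $\int_QG$.** Let $S$ be the function of $B$ given by $1/\lambda$ for $\lambda>0$ and by $0$ for $\lambda\le0$. Put $S_1=(S-1/b_1)_+$. Then
$$0\le S\le\frac1{b_1}+S_1,\qquad0\le S_1\le\frac1{\gamma_3}-\frac1{b_1}.$$
On $L^2(\mathbb R^N)$, the range of $S_1$ is spanned by finitely many eigenfunctions of $B$ with eigenvalues in $(\gamma_3,b_1)$. By Lemma 5 they belong to $L^1\cap L^2$.

Split $F=F'+F''$ with $F'=F\mathbf 1_{\{|u|\le M\}}$. Since $|F'|\le C+m$, pairing with these eigenfunctions gives $\|S_1^{1/2}F'\|\le C$. Applying (1) to $u$ and to $S^{1/2}u$, we find
$$\begin{aligned}\langle F,u\rangle=\langle Bu,u\rangle&\le\|S^{1/2}Bu\|^2\le\|S^{1/2}F\|^2\\&\le\frac{\|F\|^2}{b_1}+\big(\|S_1^{1/2}F''\|+C\big)^2\le\frac{\|F'\|^2}{b_1}+\frac{\|F''\|^2}{\gamma_2}+C.\end{aligned}$$
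The last step uses $\gamma_2<\gamma_3$. Thus
$$\int_QG\le C.\tag{8}$$

**Step 2: a pointwise lower bound for $G$.** We have $\mu/\beta\le\max(b/b_1,\gamma_1/\gamma_2)<1$. Fix $\delta>0$ so small that $1-(1+\delta)\mu/\beta\ge\delta$. Since $F^2\le(1+\delta)\mu^2u^2+Cm^2$,
$$G\ge\mu u^2\big(1-(1+\delta)\mu/\beta\big)-m|u|-Cm^2.$$
Where $\mu<0$, we have $|\mu|\le a_-$, and (7) gives $|\mu|u^2\le a_-\Lambda(u)$. Therefore, for either sign of $\mu$,
$$G\ge\delta|\mu|u^2-Ca_-\Lambda(u)-m|u|-Cm^2.\tag{9}$$
Since $\Lambda(u)\le K|u|$, this proves (iii). Combining (8), (9) and $F^2\le C(|\mu|u^2+m^2)$ gives
$$\|Lu\|^2+\int_Q|\mu|u^2\le C\Big(1+\int_Qm|u|+a_-\int_Q\Lambda(u)\Big).\tag{10}$$
Subtracting the integral of (9) over $Q\setminus Q_R$ from (8) gives
$$\int_{Q_R}G\le C+\|(1-\chi_R)m\|\,\|u\|+Ca_-\int_{Q\setminus Q_R}\Lambda(u).\tag{11}$$

**Step 3: the case $a>0$.** Here $a_-=0$, so (11) is (iv). By (7), $a\Lambda(u)\le\mu u^2$, so (10) gives
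$$\|Lu\|^2+\int_Q\Lambda(u)\le C\Big(1+\int_Qm|u|\Big).$$
This proves (i). Together with Lemma 6 it yields
$$\|u\|\le C\Big(1+\int_Qm|u|\Big)\le C\big(1+\|m\|\,\|\chi_Ru\|+\|(1-\chi_R)m\|\,\|u\|\big).$$
For large $R$ the last term is absorbed, which proves (ii).

**Step 4: the case $a\le0$.** Now $\mu$ takes values in $I=[a,b]$, and $|(L-\mu)u|\le m$. Since $1/2\le w_1\le1$, estimate (4) with $r=1$ gives (ii).

Next take $r=1+\|u\|$ in (4). Since $w_r\le r$, we obtain $\|w_ru\|\le Cr$. Pointwise,
$$\Lambda(u)\le\begin{cases}K|u|\le2Ke^{-\kappa\langle x\rangle}w_r|u|&\text{if }e^{-\kappa\langle x\rangle}\ge1/r,\\ u^2\le4r^{-2}w_r^2u^2&\text{otherwise.}\end{cases}$$
Hence, for every $R\ge0$,
$$\int_{Q\setminus Q_R}\Lambda(u)\le C+C(1+\|u\|)\,\big\|(1-\chi_R)e^{-\kappa\langle x\rangle}\big\|.$$
With (11) this gives (iv). With $R=0$ and (10) it gives (i). ∎

## 4. Existence

The following lemma is needed only when $g\ne0$ in (LL\*).

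**Lemma 8.** *Let $\phi\in H^1(\mathbb R^N)$, and suppose $v_k\to\phi$ and $\nabla v_k\to\nabla\phi$ in every $L^2(Q_R)$. Let $\xi\in L^1(Q)$ vanish a.e. where $\nabla\phi=0$, let $\psi$ be bounded and continuous, and let $r_k\to\infty$. Then*
$$\int_Q\xi\,\big(\psi(r_kv_k)-\psi(r_k\phi)\big)\to0.$$
*If also $\int_0^s\psi=o(|s|)$ as $|s|\to\infty$, then $\int_Q\xi\,\psi(r_k\phi)\to0$.*

*Proof.* Let $E=\mathbb T\times\{\nabla\phi\ne0\}$. The functions $X\cdot\nabla\phi$, with $X\in C_c^\infty(Q;\mathbb R^N)$, are dense in $L^1(E)$. Indeed, if $z\in L^\infty(E)$ annihilates them, then $z\nabla\phi=0$, so $z=0$. Since $\psi$ is bounded, we may therefore assume $\xi=X\cdot\nabla\phi$.

The functions $\Psi_k(s)=\int_0^s\psi(r_ky)\,dy$ have Lipschitz constant at most $\sup|\psi|$. By the chain rule and integration by parts, the first integral equals
$$\int_Q\psi(r_kv_k)\,X\cdot\nabla(\phi-v_k)-\int_Q\big(\Psi_k(v_k)-\Psi_k(\phi)\big)\operatorname{div}X,$$
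which tends to $0$. The second integral equals $-\int_Q\Psi_k(\phi)\operatorname{div}X$. Under the extra assumption $\Psi_k\to0$ pointwise, so it tends to $0$ by dominated convergence. ∎

**Proposition 9.** *If (LL\*) holds, the set of admissible functions is bounded in $D$.*

*Proof.* By Proposition 7(i), it suffices to bound $\|u\|$. Suppose that $u_k$ are admissible and $r_k=\|u_k\|\to\infty$. Let $F_k,G_k$ be the associated functions, and put $v_k=u_k/r_k$.

**The limit profile.** By (i), $Lv_k\to0$ in $L^2(Q)$. Passing to a subsequence, $v_k\rightharpoonup\phi$ in $D$ with $\phi\in\ker L=\ker A$. By Lemma 4 we may also assume that $v_k\to\phi$ a.e. By (ii) and Lemma 4, $\phi\ne0$.

Moreover,
$$\Lambda(u_k)/r_k=|v_k|\min(r_k|v_k|,K)\to K|\phi|\quad\text{a.e.}$$
So (i) and Fatou's lemma give $\phi\in L^1$. Thus $\phi\in\mathcal N_1\setminus\{0\}$.

Let $g$ be given by (LL\*) for this $\phi$, and put $c=\sum_j|c_j|\sup|g_j|\in L^2(Q)$. Define
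$$H_k=\frac{G_k}{r_k}-g(u_k)v_k,\qquad H=\liminf_{r\to\infty}\big[(f-g)(r\phi)\,\phi\big],\qquad\Gamma=\liminf_{r\to\infty}\int_Qg(r\phi)\phi.$$
Condition (LL\*) says that $\int_QH+\Gamma>0$.

**The pointwise limit.** We claim that $\liminf H_k\ge H$ a.e. By (iii),
$$H_k\ge-(C+m+c)|v_k|-Cm^2/r_k.\tag{12}$$
This proves the claim where $\phi=0$.

Consider a point where $\phi>0$; the case $\phi<0$ is symmetric. There $u_k\to+\infty$, so for large $k$,
$$H_k=v_k\Big[F_k\Big(1-\frac{F_k}{\gamma_2u_k}\Big)-g(u_k)\Big].$$
By (7), $F_k$ is bounded below and $\limsup F_k/u_k\le\gamma<\gamma_2$. Take a subsequence that realizes $\liminf H_k$ at this point and along which $F_k$ has a limit in $(-\infty,+\infty]$.

If this limit is $+\infty$, then $H_k\to+\infty$. If it is finite, then $F_k<\gamma u_k$ eventually, so (6) forces $F_k\ge f(u_k)$. In that case $H_k\ge v_k\,(f-g)(u_k)-o(1)$. The claim follows in both cases.

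**The integrated limit.** By Lemma 4, $\int_Qg(u_k)(v_k-\phi)\to0$. The functions $c_j\phi\in L^1(Q)$ vanish a.e. where $\nabla\phi=0$. Hence Lemma 8 gives $\int_Q(g(u_k)-g(r_k\phi))\phi\to0$. Since $\|v_k\|=1$, it follows that
$$\liminf_k\int_{Q_R}g(u_k)v_k\ge\Gamma-\|(1-\chi_R)c\|.$$

The right side of (12) converges a.e. and in $L^1(Q_R)$, so Fatou's lemma applies to $H_k$ on $Q_R$. Using (iv), we get
$$\int_{Q_R}H\le\liminf_k\int_{Q_R}H_k\le\rho(R)-\Gamma+\|(1-\chi_R)c\|.$$
The negative part of $H$ is integrable on $Q$. Letting $R\to\infty$ gives $\int_QH+\Gamma\le0$, a contradiction. ∎

**Proof of existence and boundedness in Theorem 3.** Since $\gamma\notin\sigma(B)$, we can define $\mathcal K_n:L^2(Q)\to L^2(Q)$ by
$$\mathcal K_n(z)=\chi_n\big(f(u)-\gamma u\big),\qquad u=(L-\gamma)^{-1}z.$$
This map is continuous and compact, by Lemma 4 and the bound $|f|\le C|s|+m$.

If $z=\lambda\mathcal K_n(z)$ with $0\le\lambda\le1$, then $u$ is admissible with $\theta=\lambda\chi_n$. By Proposition 9, all such $z$ lie in a bounded set. Schaefer's fixed point theorem therefore gives $u_n\in D$ with
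$$Lu_n=\chi_nf(u_n)+(1-\chi_n)\gamma u_n.$$

By Proposition 9 again, a subsequence of $(u_n)$ converges weakly in $D$ to some $u$. By Lemma 4, $f(u_n)\to f(u)$ in every $L^2(Q_R)$. Hence $Lu=f(u)$. Every periodic solution is admissible with $\theta=1$, so the solution set is bounded. ∎

This also proves $2\Rightarrow1$ in Theorem 1.

## 5. Necessity of the spectral conditions

We now prove $1\Rightarrow2$ in Theorem 1. Suppose (S) fails. In each of three cases we construct $f\in\mathcal F(a,\gamma,b)$, with $K=1$, for which (P) has no periodic solution. Each $f$ satisfies $f\operatorname{sgn}s\to+\infty$ as $|s|\to\infty$. So (LL) holds, with $J_f(\phi)=+\infty$.

**Case 1: $\gamma\in\sigma(B)$.** A surjective self-adjoint operator is invertible. So there is $h\in L^2(\mathbb R^N)$ outside the range of $B-\gamma$. Take $f=\gamma s+h$. The time average of a periodic solution would satisfy $(B-\gamma)\bar u=h$, which is impossible.

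**Case 2: $\gamma\notin\sigma(B)$, but there is $\lambda\in\sigma(B)\cap(0,\gamma)$.** We use the Birman–Schwinger principle. The spectrum of $W=(\gamma-B)^{-1}$ contains $1/(\gamma-\lambda)>1/\gamma$. Hence some compactly supported unit vector $y_0$ satisfies $\langle Wy_0,y_0\rangle>1/\gamma$.

The self-adjoint operator $\chi_RW\chi_R$ is compact on $L^2(\mathbb R^N)$ by Rellich's theorem. For large $R$ it therefore has an eigenvalue $\nu>1/\gamma$, with an eigenvector $y=\chi_Ry$. Then $\psi=Wy\neq0$ satisfies $\chi_R\psi=\nu y$, and so
$$B\psi=\mu\psi,\qquad\text{where }\mu=\gamma-\chi_R/\nu\in(0,\gamma].$$

Take $f=\mu(x)s+\psi(x)$. It satisfies (F) with $m=|\psi|+|a|\chi_R$. Testing $Lu=f(u)$ against $\psi$ gives $\|\psi\|^2=0$, a contradiction.

**Case 3: there is $\lambda\in\sigma_{ess}(B)\cap[a,b]$.** We first construct $\psi_n\in D(A)$ with disjoint compact supports such that
$$\|\psi_n\|=1,\qquad\|(B-\lambda)\psi_n\|\le2^{-n}.$$

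Take a Weyl sequence $y_k\rightharpoonup0$ with $\|y_k\|=1$ and $(B-\lambda)y_k\to0$. By Lemma 4, $y_k\to0$ in $H^1_{loc}$. Let $\eta\in C_c^\infty$ equal $1$ on a given ball centred at the origin. By (3), $\|(1-\eta)y_k\|\to1$ and $(B-\lambda)\big((1-\eta)y_k\big)\to0$. Also by (3), $\eta(\cdot/R)y\to y$ in $D(A)$ as $R\to\infty$, for each $y\in D(A)$. So there are arbitrarily accurate approximate eigenfunctions with compact support outside any given ball. The $\psi_n$ can now be chosen inductively.

By (2) and Sobolev's inequality, $(\psi_n)$ is bounded in $L^{p/(p-1)}$ for some $p\in(1,2)$. Put
$$h=\sum_nn^{-1/p}\psi_n\in L^2,\qquad\zeta(s)=(|s|-1)_+\operatorname{sgn}s,\qquad f=\lambda s+(\gamma-\lambda)\zeta(s)+h.$$
Then $(f-h)\operatorname{sgn}s=\lambda\min(|s|,1)+\gamma(|s|-1)_+$, so (F) holds.

Suppose $u$ is a periodic solution. Testing against $\psi_n$ gives
$$n^{-1/p}=\langle u,(B-\lambda)\psi_n\rangle-(\gamma-\lambda)\langle\zeta(u),\psi_n\rangle.\tag{13}$$
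Since $|\zeta(u)|^p\le u^2$, we have $\zeta(u)\in L^p(Q)$. Hölder's inequality and disjointness of the supports give
$$\sum_n|\langle\zeta(u),\psi_n\rangle|^p\le C\int_Q|\zeta(u)|^p<\infty.$$
So the right side of (13) belongs to $\ell^p$, while the left side does not. This contradiction completes the proof of Theorem 1. ∎

**Remark.** These counterexamples do not depend on $t$. When $f$ does not depend on $t$, the fixed point argument of Section 4 can be run in the subspace of time-independent functions. Theorem 1 therefore also holds for the elliptic equation $-\Delta u-Vu=\varepsilon f(x,u)$.

## 6. Consequences and a counterexample

### 6.1. The theorem of Ćwiszewski and Łukasiak

Assume the hypotheses of [4] recalled in Section 1.2, with $|f|\le M_0$. Since $\inf\sigma_{ess}(A)>0$, condition (S) holds for both signs $\varepsilon$ with $(a,\gamma,b)=(-\delta,\delta,\delta)$ and $\delta>0$ small. The set $\{\ell>\delta\}$ has finite measure, and
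$$|f(t,x,s)|\le\min(M_0,\ m_0+\ell|s|)\le m_0+M_0\mathbf 1_{\{\ell>\delta\}}+\delta\min(|s|,M_0/\delta).$$
Hence $f\in\mathcal F(-\delta,\delta,\delta)$, and Theorem 1 gives a periodic solution $u\in D\subset C(\mathbb T;H^1)$.

This solution satisfies Duhamel's formula. By uniqueness for the Lipschitz initial value problem of [4, Sections 2–3], it is the classical solution starting from $u(0)$. By periodicity it lies in $C([0,\infty);H^2)\cap C^1([0,\infty);L^2)$, which is the conclusion of [4].

The same estimate applies to the bounded nonlinearities of [3]. Choose $b$ between the Lipschitz constant at spatial infinity and $\inf\sigma_{ess}(A)$, and take $a=-b$ and $\gamma$ small. Then $f\in\mathcal F(a,\gamma,b)$ and (S) holds.

### 6.2. Proof of Corollary 2

Take $\varepsilon=-1$ and $f=\arctan s-h$. Then (F) holds with $K=\pi/2$, $m=|h|$, $b=1$ and any $a=\gamma\in(0,1/2]$. Condition (S) holds when $\gamma$ is small. Since
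$$J_f(\phi)=\frac\pi2\int|\phi|-\int_Qh\phi,$$
Theorem 1 gives sufficiency.

Conversely, testing the equation against $\phi\in\mathcal N_1\setminus\{0\}$ gives $\int_Qh\phi=\int_Q\phi\arctan u$. The right side has absolute value strictly less than $\frac\pi2\int|\phi|$. ∎

### 6.3. The restriction on $Z_\phi$ cannot be dropped

We prove the last assertion of Theorem 3. Take $N=1$ and $\varepsilon=1$. Let $\phi>0$ be smooth, equal to $1$ on $[-1,1]$, and equal to $e^{-|x|}$ for large $|x|$. Put $V=-\phi''/\phi$. Then $A\ge0$, $\ker A=\mathbb R\phi$ and $\sigma_{ess}(A)=[1,\infty)$.

Choose a smooth $c\ge0$ supported in $[-1,1]$ with $\int c=\int\phi^2$. Since $c-\phi\perp\phi$, there is $y\in H^2(\mathbb R)$ with $Ay=c-\phi$. Choose $\omega\in(0,1]$ so small that $\cos(\omega y)\ge3/4$ everywhere. Put $T=2\pi/\omega$ and
$$f(t,x,s)=c(x)\big(\arctan s+4\cos(s-\omega t)\big).$$
Then $f\in\mathcal F(0,\gamma,\gamma)$, and (S) holds for small $\gamma$.

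The function $g=4c(x)(\cos\omega t\cos s+\sin\omega t\sin s)$ has time average zero, and $J_{f-g}$ is positive on $\ker A\setminus\{0\}$. Thus (LL\*) holds except for the restriction on $Z_\phi$.

Suppose $u$ is a periodic solution. It is bounded, because $D\subset C(\mathbb T;H^1(\mathbb R))$. For $t\in\mathbb R$, put $U=\omega(t\phi+y)$. Since $\phi=1$ on the support of $c$,
$$U_t+AU=\omega c\le(3-\pi/2)\,c\le f(t,x,U).$$
Hence $z=U-u$ satisfies $z_t+Az\le5c|z|$. Testing against $z_+$ and using $A\ge0$ gives
$$\frac{d}{dt}\int_{\mathbb R}z_+^2\le10\int_{\mathbb R}c\,z_+^2.$$

For all sufficiently negative $t$ the right side vanishes. Also $\int z_+(-nT)^2\to0$ as $n\to\infty$, by dominated convergence. So $z_+=0$ for all sufficiently negative $t$, and then for all $t$ by Gronwall's inequality. This is impossible, because $U(t,0)\to+\infty$ as $t\to+\infty$ while $u$ is bounded. The proof of Theorem 3 is complete. ∎
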